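# A short proof of the Reeves–Gastpar lower bounds for approximate support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Gastpar proved lower bounds on the number of noisy linear measurements needed to recover the support of a sparse vector up to a given fraction of errors. Their strongest bound rests on two entropy power inequalities and two limit theorems of random matrix theory. We give a short, self-contained proof of that bound and of their three other theorems. It uses no spectral limit theorem. The two special functions in the bound come from an exact first moment and from Gram–Schmidt, and the only entropy power estimate needed is proved by one change of variables.

## 1. The theorem

We use the model of Reeves and Gastpar [1]. One observes an $m\times n$ matrix $A$ and
$$Y=\sqrt s\,AX+W,\qquad W\sim\mathcal N(0,I_m),\qquad \mathbb E\|A\|_F^2=m,$$
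where $s>0$ and $A,X,W$ are independent. The support $S$ of $X$ is a uniformly random $k$-subset of $[n]$. The nonzero entries are i.i.d. with law $p_U$. As $n\to\infty$,
$$k/n\to\kappa\in(0,\tfrac12),\qquad m/n\to\rho\in(0,\infty).$$
Put $p_X=(1-\kappa)\delta_0+\kappa p_U$.

We call $A$ an *i.i.d. matrix* if its entries are independent copies of $\xi/\sqrt n$, where $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. No higher moment is assumed. The law of $\xi$ may even vary with $n$, provided that
$$\mathbb E[\xi^2;\ \xi^2>\varepsilon n]\to0\quad\text{for every }\varepsilon>0. \tag{1}$$
This is automatic for a fixed law. Some such convention is implicit in [1], since otherwise $A$ could vanish with high probability and the limit theorems quoted there would fail.

The distortion of an estimate $\hat S$ is the larger of its missed detection rate and its false alarm rate:
$$d(S,\hat S)=1-\frac{|S\cap\hat S|}{\max(|S|,|\hat S|)}.$$
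A level $D$ is *achievable* if some possibly randomized estimators satisfy $\Pr[d(S,\hat S)>D]\to0$. This implies
$$\limsup \mathbb E\,d(S,\hat S)\le D. \tag{2}$$

For a real random variable $Z\sim p_Z$ of finite variance, let
$$\kappa_Z=\Pr[Z\ne0],\qquad V_Z=\operatorname{Var}Z,\qquad N_Z=\frac{\kappa_Z\,e^{2h(Z\mid Z\neq0)}}{2\pi e},$$
with $N_Z=0$ if this differential entropy does not exist or is $-\infty$. Call $p_Z$ *admissible* if $0<\kappa_Z\le\kappa$ and $\theta p_Z\le p_X$ as measures, where
$$\theta=\frac{1-\kappa}{1-\kappa_Z}\le 1 .$$
These are the conditions of [1, Lemma 1]. As there, set
$$\tilde\rho=\frac\rho\theta,\qquad \tilde D=\frac{\kappa D}{\theta\kappa_Z}.$$

Three functions appear in the bounds. With $H_2$ the binary entropy in nats,
$$R(D;\kappa)=H_2(\kappa)-\kappa H_2(D)-(1-\kappa)H_2\Big(\frac{\kappa D}{1-\kappa}\Big)$$
for $D<1-\kappa$, and $R(D;\kappa)=0$ otherwise. Next,
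$$\mathcal V(r,\gamma)=r\log(1+\gamma-F)+\log(1+r\gamma-F)-F/\gamma,$$
where $F=\frac14(a_+-a_-)^2$ and $a_\pm=\sqrt{1+\gamma(\sqrt r\pm1)^2}$. Finally, with $0^0=1$,
$$\mathcal V_{\rm LB}(r,\gamma)=\begin{cases}r\log\big(1+\gamma(1-r)^{1-1/r}/e\big),&r\le1,\\[2pt] r\,\mathcal V_{\rm LB}(1/r,\,r\gamma),&r>1.\end{cases}$$

**Theorem.** *Suppose that (2) holds, as it does when $D$ is achievable. Let $p_Z$ be admissible and let $\tilde s\ge\theta s$.*

*(a) For every distribution of $A$,*
$$2R(\tilde D;\kappa_Z)\le\min(1,\tilde\rho)\log\big(1+\max(1,\tilde\rho)V_Z\tilde s\big).$$

*(b) If $A$ is an i.i.d. matrix, then*
$$2R(\tilde D;\kappa_Z)\le\mathcal V(\tilde\rho,V_Z\tilde s)-\kappa_Z\,\mathcal V_{\rm LB}(\tilde\rho/\kappa_Z,\,N_Z\tilde s).$$

Taking $p_Z=p_X$ and $\tilde s=s$ gives Theorems 1 and 3 of [1]. Taking $\tilde s=s/\theta$ gives their Theorem 2 and their strongest result, Theorem 4.

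The display in their Theorem 4 prints $\rho$ for $\tilde\rho$. This is a misprint: that theorem is obtained by applying their Theorem 3 at rate $\tilde\rho$. The appendix shows that the statement with $\rho$ is false.

## 2. Previous work and what is new

Earlier bounds for approximate recovery are due to Aeron, Saligrama and Zhao [2] and to Akçakaya and Tarokh [3]. Tulino, Caire, Verdú and Shamai [4] obtain related bounds for Bernoulli–Gaussian signals using free probability. Reeves and Pfister [5] and Barbier, Dia, Macris and Krzakala [6] determine the limiting mutual information of the linear model exactly, under further hypotheses and with much longer proofs.

The only proof of (b) in this generality that I know is the original one. It quotes four substantial results:

- Shannon's entropy power inequality;
- its matrix extension by Zamir and Feder [7];
- the Marchenko–Pastur law, with the Verdú–Shamai evaluation of its logarithmic integral [8];
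- the limit of the geometric mean of the eigenvalues of a random Gram matrix [9].

The first two now have short transport proofs, due to Rioul [10] and to Rioul and Zamir [11]. Inserting those proofs in [1] leaves both random matrix theorems. The last one requires control of the smallest singular values, including for square matrices, and does not follow from the Marchenko–Pastur law alone.

**The new contribution is a proof that needs neither random matrix theorem and quotes none of the four results.** It rests on two observations.

1. Each determinant has to be bounded in only one direction. For the upper bound, Jensen's inequality $\mathbb E\log\det\le\log\mathbb E\det$ already gives exactly $\mathcal V$.
2. If the noise is kept together with the signal in the entropy estimate, only $\det(I+\gamma BB^T)$ appears, and never $\det(BB^T)$. Small singular values then play no role, and Gram–Schmidt gives $\mathcal V_{\rm LB}$.

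| Step | In [1] | Here |
|---|---|---|
| The function $\mathcal V$ | Marchenko–Pastur law and [8] | Binomial theorem |
| The function $\mathcal V_{\rm LB}$ | Limit of an unregularized determinant | Gram–Schmidt and a variance bound |
| Entropy given the support | Two entropy power inequalities, for $m\le k$ and $m>k$ | One change of variables |
| The function $R$ | Modified Fano inequality and ball counting | Subadditivity of entropy |

The statement is also slightly stronger than in [1]. It assumes only a bound on the expected distortion, and it allows $\tilde s=\theta s$.

Several ideas are borrowed. The decomposition of the mutual information and the idea of revealing some entries come from [1]. Lemma 1 is a special case of the Zamir–Feder inequality, and its proof adapts the transport method of [10, 11]. The second moment of a random determinant is classical [12], and bounding a channel capacity by an expected determinant appears in [13]. Writing a random determinant as a product of distances is also standard; see [14].

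Besides textbook properties of entropy, we use the Cauchy–Binet formula in the following form. For $\Lambda=\operatorname{diag}(\lambda_j)$,
$$\det(I+B\Lambda B^T)=\sum_{|J'|=|J|}(\det B_{J'J})^2\prod_{j\in J}\lambda_j. \tag{3}$$
The sum is over all square submatrices of $B$, and the empty one contributes $1$.

## 3. Two lemmas

**Lemma 1.** *Let $U\in\mathbb R^k$ have i.i.d. coordinates with finite variance and differential entropy $\frac12\log(2\pi e\nu)$, where $\nu>0$. Let $W\sim\mathcal N(0,I_m)$ be independent of $U$. For every fixed $m\times k$ matrix $B$,*
$$h(BU+W)-h(W)\ge\tfrac12\log\det(I+\nu BB^T).$$

*Proof.* We may assume that $U_1$ has a positive continuous density. Indeed, adding an independent $\eta\sim\mathcal N(0,\varepsilon I)$ to $U$ produces such a density and does not decrease $\nu$. It increases $h(BU+W)$ by
$$I(\eta;BU+B\eta+W)\le I(\eta;B\eta+W)=\tfrac12\log\det(I+\varepsilon BB^T),$$
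which tends to $0$ with $\varepsilon$. After rescaling $U$ and $B$, we may also assume that $\nu=1$.

Write $U_j=\phi(\Gamma_j)$, where $\Gamma\sim\mathcal N(0,I_k)$ is independent of $W$ and $\phi$ is the increasing quantile map. It is $C^1$ with $\phi'>0$. Put $\lambda_j=\phi'(\Gamma_j)$. By change of variables,
$$\mathbb E\log\lambda_j=h(U_j)-h(\Gamma_j)=0. \tag{4}$$

Let $K=I+BB^T$ and $\zeta=K^{-1}(B\Gamma+W)$. Then $\zeta\sim\mathcal N(0,K^{-1})$, so
$$h(\zeta)=h(W)-\tfrac12\log\det K.$$
We have $\mathbb E\,\Gamma\zeta^T=B^TK^{-1}$ and $\mathbb E\,W\zeta^T=K^{-1}$. Hence the Gaussian pair $\Gamma_0=\Gamma-B^T\zeta$, $W_0=W-\zeta$ is uncorrelated with $\zeta$, and so independent of it. With $\phi$ acting coordinatewise,
$$BU+W=B\phi(\Gamma_0+B^T\zeta)+\zeta+W_0 .$$
For fixed $(\Gamma_0,W_0)$, this function of $\zeta$ has the positive definite Jacobian $I+B\Lambda B^T$. It is therefore strictly monotone, and hence injective. Conditioning and changing variables give
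$$h(BU+W)\ge h(BU+W\mid\Gamma_0,W_0)=h(\zeta)+\mathbb E\log\det(I+B\Lambda B^T).$$

By (3), the ratio $\det(I+B\Lambda B^T)/\det K$ is a convex combination, with nonrandom weights, of the products $\prod_{j\in J}\lambda_j$. By (4), the logarithm of each product has mean zero. Concavity of the logarithm gives $\mathbb E\log\det(I+B\Lambda B^T)\ge\log\det K$, which finishes the proof. ∎

**Lemma 2.** *Let $B$ be an $m\times n$ i.i.d. matrix, where $m/n\to r\in(0,\infty)$, and let $\gamma_n\to\gamma>0$. Then $L_n=\frac1n\mathbb E\log\det(I+\gamma_nBB^T)$ satisfies*
$$\mathcal V_{\rm LB}(r,\gamma)-o(1)\le L_n\le\mathcal V(r,\gamma)+o(1).$$

*Proof.* Since $L_n$ is monotone in $\gamma_n$ and both bounds are continuous in $\gamma$, we may take $\gamma_n=\gamma$.

*Upper bound.* A $j\times j$ minor of $B$ has mean square $j!/n^j$, because the terms belonging to distinct permutations are orthogonal. For any $t>0$, the inequality $(nt)^{n-j}/(n-j)!\le e^{nt}$ gives
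$$\binom nj\frac{j!}{n^j}\le\frac{n!}{n^n}\,e^{nt}\,t^{j-n}.$$
By (3) and the binomial theorem,
$$\mathbb E\det(I+\gamma BB^T)=\sum_j\binom mj\binom nj\frac{j!}{n^j}\gamma^j\le\frac{n!}{n^n}\,e^{nt}\,t^{-n}(1+\gamma t)^m .$$
Since $n!/n^n=e^{-n+o(n)}$, Jensen's inequality yields
$$\limsup L_n\le\Phi(t):=r\log(1+\gamma t)-\log t+t-1. \tag{5}$$

It remains to choose $t$. The two numbers $\frac14(a_+\mp a_-)^2$ have sum $1+\gamma+r\gamma$ and product $r\gamma^2$. So $F$ is the smaller root of
$$(\gamma-x)(1+r\gamma-x)=\gamma,$$
and in particular $F<\gamma$. Take $t=1-F/\gamma$. Then
$$1+\gamma t=1+\gamma-F,\qquad 1/t=1+r\gamma-F,\qquad t-1=-F/\gamma,$$
so $\Phi(t)=\mathcal V(r,\gamma)$.

*Lower bound.* Replacing $B$ by $\sqrt{n/m}\,B^T$ reduces the case $r>1$ to the case $r<1$, by the definition of $\mathcal V_{\rm LB}$. So let $r\le1$.

Let $b_1,\dots,b_m$ be the rows of $B$, and let $P_j$ be the orthogonal projection onto $\{b_1,\dots,b_{j-1}\}^\perp$. Then $\operatorname{tr}P_j\ge n-j$. The matrix $I+\gamma BB^T$ is the Gram matrix of the vectors $(e_j,\sqrt\gamma\,b_j)\in\mathbb R^{m+n}$. The squared distance of the $j$th vector from the span of its predecessors is at least $1+\gamma|P_jb_j|^2$. By Gram–Schmidt,
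$$\det(I+\gamma BB^T)\ge\prod_{j=1}^m\big(1+\gamma|P_jb_j|^2\big). \tag{6}$$

For a fixed orthogonal projection $P$ and a row $b=(\xi_1,\dots,\xi_n)/\sqrt n$,
$$n|Pb|^2-\operatorname{tr}P=\sum_{i\ne l}P_{il}\xi_i\xi_l+\sum_iP_{ii}(\xi_i^2-1).$$
The first sum has second moment $2\sum_{i\neq l}P_{il}^2\le2n$. In the second, split $\xi_i^2$ according to whether it exceeds $\varepsilon n$. The bounded part has variance at most $\varepsilon n$, and $0\le P_{ii}\le1$. Hence
$$\mathbb E\Big||Pb|^2-\frac{\operatorname{tr}P}n\Big|\le\sqrt{2/n}+\sqrt\varepsilon+2\,\mathbb E[\xi^2;\ \xi^2>\varepsilon n].$$
By (1), the left side tends to $0$ uniformly in $P$.

Now $P_j$ is independent of $b_j$, and $x\mapsto\log(1+\gamma x)$ is nonnegative, increasing and Lipschitz on $[0,\infty)$. So (6) gives
$$\liminf L_n\ge\lim\frac1n\sum_{j\le\min(m,n)}\log\Big(1+\gamma\Big(1-\frac jn\Big)\Big)=\int_0^r\log\big(1+\gamma(1-u)\big)\,du.$$
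By Jensen's inequality for the convex function $x\mapsto\log(1+\gamma e^x)$, the integral is at least
$$r\log\Big(1+\gamma\exp\Big[\frac1r\int_0^r\log(1-u)\,du\Big]\Big).$$
This equals $\mathcal V_{\rm LB}(r,\gamma)$, because $\int_0^r\log(1-u)\,du=-(1-r)\log(1-r)-r$. ∎

## 4. Proof of the theorem

The observer can always add noise, so (2) remains attainable when $s$ is increased to $\tilde s/\theta$. We may therefore assume that $\tilde s=\theta s$.

Turn $\hat S$ into a set $T$ of size exactly $k$. If $|\hat S|\le k$, pad it arbitrarily. Otherwise take a uniformly random $k$-subset of it. In either case $\mathbb E[\,|S\cap T|\mid S,\hat S\,]\ge k(1-d(S,\hat S))$, so
$$\mathbb E|T\setminus S|\le(D+o(1))k. \tag{7}$$

### Step 1: the case $p_Z=p_X$

We use only (7), and we allow the signal-to-noise ratio to be a sequence $s_n\to s$. We also allow $T$ to be any function of $(Y,\Omega)$, where $\Omega$ includes $A$ and is independent of $(X,W)$. This covers randomized estimators.

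Put $\delta=\mathbb E|T\setminus S|/k=\mathbb E|S\setminus T|/k$. Use subadditivity of entropy, and then concavity of $H_2$ separately on the indices inside and outside $T$:
$$H(S\mid T)\le\sum_{i=1}^nH(\mathbf 1_{i\in S}\mid T)\le kH_2(\delta)+(n-k)H_2\Big(\frac{k\delta}{n-k}\Big).$$
Also $H(S)=\log\binom nk=nH_2(\kappa)+o(n)$. The function $R$ is continuous. It is nonincreasing in $D$, since for $0<D<1-\kappa$,
$$\partial_DR=\kappa\log\frac{\kappa D^2}{\kappa D^2+1-\kappa-D}<0.$$
Hence $I(S;T)\ge nR(D;\kappa)-o(n)$; this is trivial if $D\ge1-\kappa$. By data processing, $I(S;T)\le I(S;Y\mid\Omega)$. Therefore
$$nR(D;\kappa)-o(n)\le h(Y\mid A)-h(Y\mid S,A). \tag{8}$$

*The first entropy.* The matrix $\operatorname{Cov}X$ has equal diagonal entries $V_X+o(1)$. Its off-diagonal entries all equal $-c_n$, where
$$c_n=(\mathbb EU)^2\Big(\frac{k^2}{n^2}-\frac{k(k-1)}{n(n-1)}\Big)\ge0,\qquad c_n\to0.$$
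Thus $\operatorname{Cov}X=v_nI-c_n\mathbf 1\mathbf 1^T\preceq v_nI$, with $v_n\to V_X$. Gaussian laws maximize entropy for a given covariance, so
$$h(Y\mid A)-h(W)\le\tfrac12\,\mathbb E\log\det(I+s_nv_nAA^T). \tag{9}$$

*The second entropy.* Given $S$ and $A$, we have $Y=\sqrt{s_n}\,A_SX_S+W$, where $A_S$ consists of the columns indexed by $S$. Lemma 1 gives
$$h(Y\mid S,A)-h(W)\ge\tfrac12\,\mathbb E\log\det\Big(I+\frac{s_nN_X}{\kappa}A_SA_S^T\Big). \tag{10}$$
If $N_X=0$, this just says that adding an independent vector to $W$ does not decrease its entropy.

*Proof of (a).* The right side of (10) is nonnegative. The matrix $AA^T$ has rank at most $\ell=\min(m,n)$ and expected trace $m$. By concavity, the right side of (9) is at most $\frac\ell2\log(1+s_nv_nm/\ell)$. Insert these bounds in (8), divide by $n/2$, and let $n\to\infty$.

*Proof of (b).* Apply the upper bound of Lemma 2 to $A$ in (9). If $N_X>0$, apply its lower bound to the $m\times k$ i.i.d. matrix $\sqrt{n/k}\,A_S$ in (10). Then (8) gives
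$$2R(D;\kappa)\le\mathcal V(\rho,V_Xs)-\kappa\,\mathcal V_{\rm LB}(\rho/\kappa,N_Xs).$$
If $N_X=0$, the last term vanishes and the same inequality holds.

### Step 2: general $p_Z$

Let $p'$ be the law of $Z$ given $Z\ne0$, and let $\beta=\theta\kappa_Z/\kappa$. Admissibility says that $\beta p'\le p_U$. Hence $p_U=\beta p'+(1-\beta)q$ for some probability measure $q$. Generate each nonzero entry of $X$ by first choosing one of these two components, independently of everything else. Let $G\subseteq S$ index the entries drawn from $q$.

By Chebyshev's inequality, $|G|$ lies within $n^{2/3}$ of $(1-\beta)k$ with probability $1-o(1)$. By averaging, there is a value $g=g_n$ in this range for which (7) still holds conditionally on $|G|=g$. Condition on this event from now on. With $n'=n-g$ and $k'=k-g$,
$$k'/k\to\beta,\qquad n'/n\to1-\kappa+\beta\kappa=\theta,\qquad k'/n'\to\kappa_Z,\qquad m/n'\to\tilde\rho .$$

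Reveal $\Omega'=(\Omega,G,X_G)$, and relabel the complement $G^c$ as $[n']$ in increasing order. Given $\Omega'$, the vector $X'=X_{G^c}$ has a uniformly random support $S'$ of size $k'$, and its nonzero entries are i.i.d. with law $p'$. Thus $X'$, $W$ and $\Omega'$ are independent. The observer can compute
$$Y-\sqrt s\,A_GX_G=\sqrt{sn'/n}\;A'X'+W,\qquad A'=\sqrt{n/n'}\,A_{G^c}.$$
The set $G$ is a uniformly random $g$-subset independent of $A$. Hence $\mathbb E\|A'\|_F^2=m$, and $A'$ is an i.i.d. matrix whenever $A$ is.

Finally, let $T'$ consist of the first $k'$ elements of $T\setminus G$. Deleting elements creates no false alarms, so
$$\mathbb E|T'\setminus S'|\le\mathbb E|T\setminus S|\le(D+o(1))k=(\tilde D+o(1))k'.$$
This is the situation of Step 1 with parameters $(p_Z,\tilde\rho,\theta s,\tilde D)$. Both (a) and (b) follow. ∎

## 5. A by-product

The following known limit was not used above. For an i.i.d. matrix with a fixed entry law and $m/n\to r$, one has $\frac1n\log\det(I+\gamma BB^T)\to\mathcal V(r,\gamma)$ in probability ([8], as stated in [1, Lemma 3]).

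If one quotes this limit, Fatou's lemma improves the lower bound in Lemma 2 to $\mathcal V$. Section 4 then gives, for such matrices and every admissible $p_Z$,
$$2R(\tilde D;\kappa_Z)\le\mathcal V(\tilde\rho,V_Z\tilde s)-\kappa_Z\,\mathcal V(\tilde\rho/\kappa_Z,N_Z\tilde s),$$
where $\mathcal V(r,0)=0$. In [1] this improvement is noted only for Gaussian nonzero entries.

## Appendix: the misprint in Theorem 4 of [1]

This appendix is not part of the proof. It shows that (b) becomes false if $\tilde\rho$ is replaced by $\rho$. Take $\rho=\frac14$ and
$$p_X=\tfrac35\delta_0+\tfrac15\delta_1+\tfrac15\mathcal N(0,1),\qquad p_Z=\tfrac34\delta_0+\tfrac14\mathcal N(0,1).$$
Then $p_Z$ is admissible, with $\theta=\frac45$ and $\kappa_Z=V_Z=N_Z=\frac14$.

In (5), the function $t\Phi'(t)$ is increasing and vanishes at $t=1-F/\gamma$. Hence $\mathcal V(r,\gamma)\le\Phi(1)=r\log(1+\gamma)$. With $\gamma=\tilde s/4$, the misprinted bound is therefore at most
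$$\tfrac14\log\frac{1+\gamma}{1+\gamma/e}<\tfrac14 .$$
Since $2R(0;\frac14)>1$, it would make some $D>0$ unachievable for all $s$.

In fact, for Gaussian $A$, every $D>0$ is achievable when $s$ is large. This is an instance of the threshold phenomenon of Wu and Verdú [15]. Here is a direct proof.

Let $m=\lceil n/4\rceil$. Let $\mathcal K$ be the set of vectors with at most $0.22n$ coordinates outside $\{0,1\}$. With probability tending to one, $X\in\mathcal K$, $|W|^2\le n/2$, and $\|A\|\le2$. The last bound holds because $\|A\|\to1+\sqrt\rho$ in probability for Gaussian matrices.

Given $X$, and for large $n$, the set $\mathcal K-X$ lies in a union of at most $3^n$ linear subspaces of dimension at most $0.23n$. For $0<c<1/10$, their unit spheres have $c$-nets of total size at most $3^n(3/c)^{0.23n}$. For a unit vector $v$, bounding the Gaussian density by its maximum gives $\Pr[|Av|\le3c]\le(10c)^{n/4}$. For a small enough constant $c$, a union bound now shows that, with probability tending to one,
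$$|Av|\ge c|v|\quad\text{for all }v\in\mathcal K-X .$$

On these events, the least squares estimate $\hat X\in\mathcal K$ satisfies $\sqrt s\,|A(\hat X-X)|\le2|W|$, and so $|\hat X-X|^2\le2n/(c^2s)$. Put $\tau=s^{-1/4}$ and $\hat S=\{i:|\hat X_i|>\tau\}$. A misclassified index has $|\hat X_i-X_i|\ge\tau$ or $0<|X_i|\le2\tau$. With probability tending to one, there are at most $(2\tau^2/c^2+\tau)n$ such indices. Since $d(S,\hat S)\le|S\triangle\hat S|/k$, the distortion is below $D$ when $s$ is large.
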